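# A short proof of viscous destabilization for large shocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blochas and Cheng proved that $a$-contraction with shifts fails for large viscous shocks of scalar conservation laws with superpolynomial flux, and of the barotropic Navier–Stokes system. We prove both theorems by one short argument, perturbing the shock by a wide plateau and a fixed bump. The proof also shows that the weighted distance to every translate of the shock immediately exceeds its initial value. In the scalar case, the only condition needed is that the two incoming characteristic speeds have a large ratio.

## 1. Introduction

### Previous results

A shock has the *$a$-contraction property* if the relative entropy between a solution and the shock, integrated against a weight $a$, is nonincreasing after a suitable time-dependent shift.

Leger [L] proved this with $a=1$ for inviscid scalar shocks with convex flux. For viscous shocks, Kang and Vasseur proved it for fluxes close to the Burgers flux [KV1] and for small Navier–Stokes shocks [KV2]. Vasseur, Wang and Zhang [VWZ] proved it for small perturbations of large shocks between positive states of the flux $u^p$, $2\le p\le4$, using a weight adapted to the shock.

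In the other direction, [KV1] constructs, for given end states, a convex flux for which contraction with $a=1$ fails. Blochas and Cheng [BC, Theorems 1.1 and 1.2] fix the equation and an arbitrary positive weight profile $\tilde a\in W^{2,\infty}([0,1])$. They show that, for suitable large shocks, contraction fails along every Lipschitz shift. I know of no other proof of their theorems.

### Statements

A *weight* is a Lipschitz function $\tilde a:[0,1]\to(0,\infty)$. Positivity is also the standing assumption of [BC, §§2 and 4]. Integrals without limits are over $\mathbb R$.

Let $A$ be smooth and strictly convex, and consider
$$u_t+A(u)_x=u_{xx}.$$
For $u_->u_+$, the viscous shock $S(x-\sigma t)$ decreases from $u_-$ to $u_+$ and satisfies
$$S'=A(S)-A(u_-)-\sigma(S-u_-)<0,\qquad \sigma=\frac{A(u_+)-A(u_-)}{u_+-u_-}.$$

**Theorem 1.** *For each weight $\tilde a$ there is $N=N(\tilde a)>0$ with the following properties.*

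*(i) Suppose that*
$$\sigma-A'(u_+)>N\,\big(A'(u_-)-\sigma\big).\tag{1}$$
*Put $z=(u_--S)/(u_--u_+)$ and $a=\tilde a(z)$. For all $s,\delta>0$ there are $T^*>0$ and initial data $u_0$, with $u_0-S\in C_c^\infty$ and $\|u_0-S\|_{H^s}<\delta$, such that*
$$\int a(x)\,|u(x+y,t)-S(x)|^2\,dx>\int a\,|u_0-S|^2\,dx\qquad(y\in\mathbb R,\ 0<t<T^*).$$

*(ii) Suppose that $A'(0)=0$ and that no polynomial bounds $A'$ from below on $(-\infty,0]$. Then (1) holds for $u_-=0$, $u_+=-K_n$, along a sequence $K_n\to\infty$.*

The Navier–Stokes system considered in [BC] is
$$v_t-u_x=0,\qquad u_t+p(v)_x=(\gamma v^{-\gamma-1}u_x)_x,\qquad p(v)=v^{-\gamma},\quad\gamma>1.\tag{2}$$
For a convex function $\eta$, write
$$\eta(U|V)=\eta(U)-\eta(V)-\eta'(V)\cdot(U-V).$$
Let $Q'=-p$, as in [BC, §4], and set
$$E\big((v,u)\,|\,(\tilde v,\tilde u)\big)=\tfrac12\big(u+p(v)_x-\tilde u-p(\tilde v)_x\big)^2+Q(v|\tilde v).$$

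**Theorem 2.** *Fix a weight $\tilde a$ and a state $(v_-,u_-)$ with $v_->0$. The following holds for every sufficiently small $v_+>0$. Let $(\tilde v,\tilde u)$ be the viscous shock from $(v_-,u_-)$ to $(v_+,u_+)$, and put*
$$z=\frac{p(\tilde v)-p(v_-)}{p(v_+)-p(v_-)},\qquad a=\tilde a(z).$$
*For all $s,\delta>0$ there are $T^*>0$ and data $(v_0,u_0)$, differing from $(\tilde v,\tilde u)$ by a $C_c^\infty$ function of $H^s$ norm less than $\delta$, such that*
$$\int a\,E\big((v,u)(\cdot+y,t)\,|\,(\tilde v,\tilde u)\big)>\int a\,E\big((v_0,u_0)\,|\,(\tilde v,\tilde u)\big)\qquad(y\in\mathbb R,\ 0<t<T^*).$$

Taking $y=X(t)$ gives Theorems 1.1 and 1.2 of [BC] in full.

### What is new

The general strategy comes from [KV1]: choose the data so that the shift has no first-order effect, and make a quadratic form positive. From [BC] I take the idea of test functions that are nonzero near the end states, including a constant pressure perturbation for (2). The simplifications are as follows.

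* **The entropy is restricted to a compact interval.** It is then a $C^1$ function of two real variables, time and translation. The shift is never differentiated or approximated, and no Sobolev estimates for the perturbation are derived. This replaces Lemmas 3.2–3.5, Lemma 5.1 and the appendix of [BC].
* **The quadratic form is kept in divergence form.** Its positive part is then an explicit boundary term, and crude bounds handle everything else. This replaces the relative entropy identities and the flux and profile estimates in Lemmas 2.1, 2.3, 2.4, 4.1, 4.3 and 4.4 of [BC].
* **The perturbations form an explicit segment in $C_c^\infty$.** One use of the intermediate value theorem replaces the weighted function spaces, the density argument and the implicit function arguments in Lemmas 2.2, 3.1 and 4.2 of [BC].

The statements are also stronger. The shift is arbitrary, $T^*$ does not depend on it, and the weight need only be Lipschitz. Criterion (1) involves no growth assumption on the flux.

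### Background used

The only external input is the existence of the classical solutions that the theorems refer to. Our data are small $C_c^\infty$ perturbations of profiles that converge exponentially, with all derivatives, to their end states.

* For the scalar equation, smooth data that are bounded with all derivatives give a unique bounded classical solution. The functions $u,u_x,u_{xx},u_t$ are bounded and continuous on $\mathbb R\times[0,T]$ [LSU, Chapter V, §8].
* For (2), we use [KV3, Theorem 1.1 and Remark 1.1] with $\alpha=\gamma$, rescaled and written in mass coordinates. Suppose that $\inf v_0>0$, that $\gamma u_0'\le v_0$, and that $v_0,u_0$ differ by $H^k$ functions, $k\ge4$, from smooth monotone functions constant near $\pm\infty$. Then there is a unique solution for which, on each $[0,T]$, these differences stay bounded in $H^k$ and $v$ stays bounded above and away from zero. Our data qualify for every $k$; the inequality holds because $\tilde u'<0$. All derivatives of the solution are therefore bounded and continuous on $\mathbb R\times[0,T]$.

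## 2. Two lemmas

### Reduction to a quadratic form

Both theorems concern all translations $y$, so we may work in the frame moving with the shock. In that frame, both equations will have the form
$$U_t+F(U)_x=G(U)_{xx},\tag{3}$$
with $F,G$ smooth on an open convex set $\Omega\subset\mathbb R^n$. The profile $\tilde U$ is a smooth steady solution with values in a compact subset of $\Omega$, and its first component satisfies $\tilde U_1'<0$. Solutions are classical up to $t=0$, with bounded continuous first derivatives.

Let $\eta$ be smooth on $\Omega$ with positive definite Hessian, and let $a$ be positive, bounded and Lipschitz. For $W\in C_c^\infty(\mathbb R;\mathbb R^n)$ define
$$\ell(W)=\int a\,\eta''(\tilde U)W\cdot\tilde U',\qquad
B(W)=\int\big(a\,\eta''(\tilde U)W\big)'\cdot\Big(F'(\tilde U)W-\big(G'(\tilde U)W\big)'\Big).$$

**Lemma 3.** *Let $W_0,W_1\in C_c^\infty$ and $W_\lambda=(1-\lambda)W_0+\lambda W_1$. Suppose that*
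$$\ell(W_0)\,\ell(W_1)<0\qquad\text{and}\qquad B(W_\lambda)>0\quad\text{for all }\lambda\in[0,1].$$
*Then for every small $\varepsilon>0$ there are $\lambda\in[0,1]$ and $T^*>0$ such that the solution with data $U_0=\tilde U+\varepsilon W_\lambda$ satisfies*
$$\int a\,\eta\big(U(\cdot+y,t)\,|\,\tilde U\big)>\int a\,\eta(U_0|\tilde U)\qquad(y\in\mathbb R,\ 0<t<T^*).$$

*Proof.* Let $I$ be a compact interval containing the supports of $W_0$ and $W_1$. Define the $C^1$ function
$$\Phi(t,y)=\int_I a(x)\,\eta\big(U(x+y,t)\,|\,\tilde U(x)\big)\,dx.$$
Since $\eta(\cdot|\cdot)\ge0$ and $U_0=\tilde U$ outside $I$, it suffices to prove $\Phi(t,y)>\Phi(0,0)$.

*Step 1: choice of the data.* The function $\varphi=a\,(\eta'(U_0)-\eta'(\tilde U))$ is Lipschitz and supported in $I$. Differentiate under the integral sign. For $\Phi_t$, use (3) for both $U$ and $\tilde U$ and integrate by parts once. Taylor expansion in $\varepsilon$ then gives, uniformly in $\lambda$,
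$$\Phi_y(0,0)=\int\varphi\cdot U_0'=\varepsilon\,\ell(W_\lambda)+O(\varepsilon^2),$$
$$\Phi_t(0,0)=\int\varphi'\cdot\Big(F(U_0)-F(\tilde U)-\big(G(U_0)-G(\tilde U)\big)'\Big)=\varepsilon^2B(W_\lambda)+O(\varepsilon^3).$$
For small $\varepsilon$, the second quantity is positive for every $\lambda$. The first is continuous in $\lambda$ and has opposite signs at $\lambda=0$ and $\lambda=1$. Hence we can choose $\lambda$ so that
$$\Phi_y(0,0)=0,\qquad\Phi_t(0,0)>0.\tag{4}$$

This already settles Lipschitz shifts with $X(0)=0$, because then
$$\Phi(t,X(t))=\Phi(0,0)+t\,\Phi_t(0,0)+o(t).$$
The next two steps handle arbitrary translations.

*Step 2: at time zero, the best translation is $y=0$.* Put $m(y)=\Phi(0,y)$, and let $m_0$ be the same function for $\varepsilon=0$. Then
$$m_0(0)=0,\qquad m_0''(0)=\int_Ia\,\eta''(\tilde U)\tilde U'\cdot\tilde U'>0.$$
Fix $r>0$ such that $m_0''>0$ on $[-r,r]$. For some $\kappa>0$ we have
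$$\eta\big(\tilde U(x+y)\,|\,\tilde U(x)\big)\ge\kappa\,|\tilde U_1(x+y)-\tilde U_1(x)|^2,$$
so strict monotonicity of $\tilde U_1$ gives $\inf_{|y|\ge r}m_0>0$.

As $\varepsilon\to0$, we have $m\to m_0$ uniformly on $\mathbb R$ and in $C^2([-r,r])$. Thus, for small $\varepsilon$, $m''>0$ on $[-r,r]$ and $\inf_{|y|\ge r}m>m(0)$. Since $m'(0)=0$, it follows that
$$\inf_{|y|\ge\rho}m(y)>m(0)\qquad\text{for every }\rho>0.\tag{5}$$

*Step 3: positive times.* Fix such an $\varepsilon$. By (4), there is $\rho>0$ with $\Phi_t>0$ on $[0,\rho]\times[-\rho,\rho]$. For $|y|\le\rho$ and $0<t\le\rho$, this gives $\Phi(t,y)>m(y)\ge m(0)$.

Since $U_t$ is bounded, $\Phi(t,y)=m(y)+O(t)$ as $t\to0$, uniformly in $y$. So (5) gives $\Phi(t,y)>m(0)$ for all $|y|\ge\rho$ once $t$ is small. ∎

### The plateau and the bump

In both theorems, $a=\tilde a(z)$, where $z$ is smooth, increases strictly from $0$ to $1$, and has $z'(\pm\infty)=0$. From now on, $C$ denotes constants depending **only on $\tilde a$**.

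Fix $\beta\in C_c^\infty((0,1))$, depending only on $\tilde a$, with $\int_0^1\tilde a\beta>\max\tilde a$. The *bump* is $b=\beta(z)\in C_c^\infty(\mathbb R)$. It satisfies
$$\int ab\,z'>\max\tilde a,\qquad |b|\le C,\qquad |a'|+|b'|+|(ab)'|\le Cz'\quad\text{a.e.}\tag{6}$$

Fix $\chi_1\in C_c^\infty(\mathbb R;[0,1])$ equal to $1$ on $[-1,1]$. The *plateau* is $\chi(x)=\chi_1(x/R)$. We choose $R$ after the shock, and always so large that $\chi=1$ near the support of $b$.

**Lemma 4.** *If $q$ is continuous with finite limits $q_\pm$ at $\pm\infty$, then, as $R\to\infty$,*
$$P_R(q):=\int(a\chi)'(q\chi-\chi')\longrightarrow\frac{\tilde a(0)q_--\tilde a(1)q_+}{2}+\int a'q.$$

*Proof.* The integrand equals
$$a'q\chi^2+(aq-a')\chi\chi'-a(\chi')^2.$$
The first term contributes $\int a'q$ in the limit, by dominated convergence. The last contributes $O(1/R)$.

For the middle term, $\chi\chi'$ is supported in $|x|\ge R$ and has $L^1$ norm independent of $R$. Its integral is $\frac12$ over $x<0$ and $-\frac12$ over $x>0$. Since $aq-a'$ tends to $\tilde a(0)q_-$ at $-\infty$ and to $\tilde a(1)q_+$ at $+\infty$, the formula follows. ∎

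## 3. Proof of Theorem 1

**(i)** Take $F(u)=A(u)-\sigma u$, $G(u)=u$ and $\eta(u)=u^2/2$. The function $q=A'(S)-\sigma$ decreases from $q_->0$ to $q_+<0$, and (1) reads $|q_+|>Nq_-$. The two forms are
$$\ell(W)=-(u_--u_+)\int aWz',\qquad B(W)=\int(aW)'(qW-W').$$
We apply Lemma 3 to
$$W_\lambda=\chi-\lambda b.$$
Since $0<\int a\chi z'\le\max\tilde a<\int abz'$, we have $\ell(W_0)<0<\ell(W_1)$.

The profile equation gives $z''=qz'\le q_-z'$. Integrating, we get $z'\le q_-$ and $\int qz'=0$. Hence
$$\int(z')^2\le q_-,\qquad\int|q|z'=2\int\max(q,0)\,z'\le2q_-.\tag{7}$$

Because $\chi=1$ near the support of $b$,
$$B(W_\lambda)=P_R(q)-\lambda\int\big[(ab)'q+a'(qb-b')\big]+\lambda^2\int(ab)'(qb-b').$$
By (6) and (7), the last two integrals and $\int a'q$ are each at most $Cq_-$ in absolute value. Lemma 4 therefore gives
$$\liminf_{R\to\infty}\ \min_{0\le\lambda\le1}B(W_\lambda)\ \ge\ \tfrac12\tilde a(1)\,|q_+|-Cq_-.$$
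With this last constant $C$, set $N=2C/\tilde a(1)$. Under (1) the right side is positive. Fix $R$ large and apply Lemma 3. The perturbation $\varepsilon W_\lambda$ lies in $C_c^\infty$ and has $H^s$ norm $O(\varepsilon)$, which proves (i).

**(ii)** Let $g(K)=A(-K)-A(0)$, which is positive for $K>0$. For $u_-=0$ and $u_+=-K$ we have $\sigma=-g(K)/K$, so (1) becomes
$$Kg'(K)>(N+1)\,g(K).$$
Suppose this fails for all large $K$. Then $g(K)/K^{N+1}$ is eventually nonincreasing, and so
$$-A'(-K)=g'(K)\le(N+1)\,g(K)/K=O(K^N).$$
Thus a polynomial bounds $A'$ from below on $(-\infty,0]$, contrary to the hypothesis. ∎

## 4. Proof of Theorem 2

Let $0<v_+<v_-$ and $d=v_--v_+$. The shock has speed $-c$, where $c>0$ and $c^2d=p(v_+)-p(v_-)$. In particular, $c\to\infty$ as $v_+\to0$.

As in [KV2, BC], we use the effective velocity $h=u+p(v)_x$, which goes back to Shelukhin and to Bresch and Desjardins. The viscous term in (2) equals $-p(v)_{xt}$. In the frame of the shock, (2) therefore becomes
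$$v_t+(cv-h)_x=-p(v)_{xx},\qquad h_t+(ch+p(v))_x=0.$$
This is (3) on $\Omega=(0,\infty)\times\mathbb R$, with
$$U=(v,h),\qquad F=(cv-h,\ ch+p(v)),\qquad G=(-p(v),0).$$
For $\eta=Q(v)+h^2/2$, we have $E=\eta(U|\tilde U)$ and $\eta''=\operatorname{diag}(-p'(v),1)$.

The steady equations give
$$p(\tilde v)'=c(v_--\tilde v)-\frac{p(\tilde v)-p(v_-)}{c},\qquad \tilde h'=-\frac{p(\tilde v)'}{c}=-cd\,z'.$$
By strict convexity of $p$, the right side of the first equation is positive for $v_+<\tilde v<v_-$ and has simple zeros at $v_\pm$. Thus $\tilde v'<0$, $\tilde u'=c\tilde v'<0$ and $z'(\pm\infty)=0$, as used above.

We apply Lemma 3 with the plateau in the pressure and the bump in $h$:
$$W_\lambda=\Big(\frac{\chi}{p'(\tilde v)},\ \frac{\lambda b}{c}\Big),\qquad\text{so that}\qquad\eta''(\tilde U)W_\lambda=\Big(-\chi,\ \frac{\lambda b}{c}\Big).$$
Then
$$\ell(W_\lambda)=\int a\chi\,|\tilde v'|-\lambda d\int abz'.$$
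The first integral lies in $(0,\,d\max\tilde a]$, so (6) gives $\ell(W_0)>0>\ell(W_1)$.

Put $q=-c/p'(\tilde v)=c\,\tilde v^{\gamma+1}/\gamma$. Direct substitution gives
$$F'(\tilde U)W_\lambda-\big(G'(\tilde U)W_\lambda\big)'=\Big(-q\chi+\chi'-\frac{\lambda b}{c},\ \chi+\lambda b\Big),$$
and therefore
$$B(W_\lambda)=P_R(q)+\frac\lambda c\int\big[a'b+(ab)'(1+\lambda b)\big].$$
By (6), the last term is at most $C/c$ in absolute value. Also $qz'=|\tilde v'|/(cd)$, so
$$\Big|\int a'q\Big|\le C\int qz'=\frac Cc.$$
Lemma 4 now yields
$$\liminf_{R\to\infty}\ \min_{0\le\lambda\le1}B(W_\lambda)\ \ge\ \frac{c}{2\gamma}\Big(\tilde a(0)\,v_-^{\gamma+1}-\tilde a(1)\,v_+^{\gamma+1}\Big)-\frac Cc.$$
The right side tends to $+\infty$ as $v_+\to0$. For each sufficiently small $v_+$, fix $R$ large. Lemma 3 then gives data $(v_0,h_0)=\tilde U+\varepsilon W_\lambda$ satisfying the required inequality.

Finally, $u_0=h_0-p(v_0)'$, so in the original variables the perturbation is
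$$v_0-\tilde v=\frac{\varepsilon\chi}{p'(\tilde v)},\qquad u_0-\tilde u=\frac{\varepsilon\lambda b}{c}-\big(p(v_0)-p(\tilde v)\big)'.$$
Both functions lie in $C_c^\infty$ and are $O(\varepsilon)$ in every $H^s$. Taking $\varepsilon$ small completes the proof. ∎

## References

[BC] P. Blochas and J. Cheng, *Viscous destabilization for large shocks of conservation laws*, arXiv:2501.01537 (2025).

[KV1] M.-J. Kang and A. F. Vasseur, *$L^2$-contraction for shock waves of scalar viscous conservation laws*, Ann. Inst. H. Poincaré Anal. Non Linéaire 34 (2017); arXiv:1406.6936.

[KV2] M.-J. Kang and A. F. Vasseur, *Contraction property for large perturbations of shocks of the barotropic Navier–Stokes system*, J. Eur. Math. Soc. 23 (2021); arXiv:1712.07348.

[KV3] M.-J. Kang and A. F. Vasseur, *Global smooth solutions for 1D barotropic Navier–Stokes equations with a large class of degenerate viscosities*, J. Nonlinear Sci. 30 (2020); arXiv:1907.12938.

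[LSU] O. A. Ladyženskaja, V. A. Solonnikov and N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, Transl. Math. Monographs 23, Amer. Math. Soc., 1968.

[L] N. Leger, *$L^2$ stability estimates for shock solutions of scalar conservation laws using the relative entropy method*, Arch. Ration. Mech. Anal. 199 (2011).

[VWZ] A. F. Vasseur, Y. Wang and J. Zhang, *$L^2$-contraction and asymptotic stability of large shock for scalar viscous conservation laws*, arXiv:2509.02965 (2025).
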